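\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\e{\varepsilon}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\tM{{\widetilde M}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\length}{length}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\title[Orbits on every energy level]
{Periodic and connecting orbits on every energy level
for generic convex Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a convex Lagrangian on a closed manifold $M$ and let
$k_0>e_0(L)$. We prove that after adding a potential from a $C^0$-open
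and $C^1$-dense set, \emph{every} energy level $k\ge k_0$ contains a
periodic orbit and joins any two points of $M$, and has conjugate points
if $k$ is below Ma\~n\'e's critical value $c_u$. For exact magnetic flows
a conformal change of the metric suffices.

We also answer in the negative Contreras' question whether $c_u$ is the
threshold for joining all pairs of points of the universal cover. The
equality fails $C^0$-generically on every closed manifold, and there is an
analytic magnetic flow with $c_u=\frac12$ and threshold zero.
\end{abstract}

\maketitle

\section{Introduction}

Contreras \cite{Co} proved that almost every energy level of a convex
Lagrangian contains a periodic orbit, and that almost every level below
Ma\~n\'e's critical value has conjugate points. The exceptional energies
come from the failure of the Palais--Smale condition. In this paper we
remove them for generic Lagrangians, above any prescribed energy
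$k_0>e_0$. We also answer the question on connecting orbits asked
in~\cite{Co}.

\subsection{Critical energy values}\quad

Let $M$ be a closed connected manifold of dimension $n\ge2$ and $\tM$ its
universal cover. Let $L:TM\to\re$ be smooth and superlinear, with positive
definite Hessian on the fibers. Write $E$ for its energy and $H$ for its
Hamiltonian. An \emph{orbit} is a curve in $M$, or in a cover of $M$, which
solves the Euler--Lagrange equation. Let $e_0(L)=\max_xE(x,0)$, and let
$c_u(L)$ be the infimum of the $k$ such that every contractible closed
curve has non-negative $(L+k)$-action. Then
\begin{equation}\label{cu}
e_0(L)\le c_u(L)\le\max_xH(x,0).
\end{equation}
An \emph{exact magnetic flow} is the flow of
$L=\frac12|v|_x^2+\theta_x(v)$, where $\theta$ is a non-closed 1-form.
It has $0=e_0<c_u$.

If $k>c_u(L)$ then the level $k$ contains a periodic orbit
\cite[Theorem D]{Co}, and any two distinct points of $\tM$ are joined by
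an orbit of energy $k$ (see \cite{CIPP} and \cite[Corollary B]{Co}).
Define
$$
c_{\rm con}(L)=\inf\{\,k\mid\text{any two distinct points of $\tM$ are
joined by an orbit of energy $k$}\,\}.
$$
Then $e_0\le c_{\rm con}\le c_u$. Three problems are left open in \cite{Co}.
\begin{enumerate}
\item Does every energy level contain a periodic orbit?
\item (Ma\~n\'e) Does every level below $c_u$ have conjugate points?
\item Is $c_{\rm con}(L)=c_u(L)$?
\end{enumerate}

On surfaces, (1) holds for $k>e_0$ by Contreras, Macarini and Paternain
\cite{CMP} and Asselle and Mazzucchelli \cite{AM}. In higher dimensions it
is known for stable levels \cite{Ab}, and for magnetic flows under
curvature assumptions or at very low energies \cite{As,ABMa}. Without
convexity it is false \cite{Gi}. The equality in (3) was proved by Albers,
Benedetti and Maier \cite{ABM} for the round odd-dimensional spheres with
the standard contact form.

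We answer (3). We do not settle (1) or (2) for an arbitrary Lagrangian.
We prove them for generic ones, in every dimension.

\subsection{Generic Lagrangians}\quad

Given $u\in C^\infty(M)$, the notation $L^u$ has one of two meanings,
fixed throughout the paper:
\begin{itemize}
\item[(P)] $L^u=L+u$, where $L$ is any convex Lagrangian;
\item[(C)] $L^u=\frac12e^{2u}|v|^2+\theta(v)$, where $L=L^0$ is magnetic.
\end{itemize}
Let $\cU(k_0)=\{u\in C^\infty(M)\mid e_0(L^u)<k_0\}$. In case (C) this is
all of $C^\infty(M)$ whenever $k_0>0$.

\begin{MainThm}\label{A}
Let $k_0<k_1$ and let $N\to M$ be a connected finite cover. There is a
subset $\cG\subset\cU(k_0)$, open in the $C^0$ topology and dense in the
$C^1$ topology, such that for all $u\in\cG$ and \emph{all}
$k\in[k_0,k_1]$:
\begin{enumerate}
\item[(a)] $L^u$ has a periodic orbit of energy $k$;
\item[(b)] the energy level $k$ of $L^u$ has conjugate points;
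\item[(c)] any two points of $N$ are joined by an orbit of $L^u$ of
energy $k$.
\end{enumerate}
\end{MainThm}

\begin{MainCor}\label{B}
For $u$ in a $C^0$-open and $C^1$-dense subset of $\cU(k_0)$, every level
$k\ge k_0$ of $L^u$ contains a periodic orbit and joins any two distinct
points of $N$, and every level $k\in[k_0,c_u(L^u)]$ has conjugate points.
\end{MainCor}

The closest earlier results are the closing lemmas of Rifford \cite{Ri}
for metrics, in the $C^1$ topology, and of Figalli and Rifford \cite{FR}
for potentials. From them we take the idea of turning a pseudo-orbit into
an orbit by a perturbation supported in a thin tube. They close one orbit
on one level. An orbit obtained in that way persists on an interval of
energies whose size is not controlled, so a Baire argument gives only an
open and dense set of energies. In Theorem~\ref{A} one perturbation serves
all energies and all pairs of points. One should not expect (c) in the
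$C^\infty$ topology, since on surfaces invariant tori confine slow charged
particles \cite{Ca}.

\subsection{Connecting orbits in the universal cover}\quad

When $\pi_1(M)$ is finite we can take $N=\tM$ in Corollary~\ref{B}. For an
arbitrary fundamental group we get a weaker density.

\begin{MainThm}\label{C}
For $u$ in a $C^0$-open and $C^0$-dense subset of $\cU(k_0)$, any two
distinct points of $\tM$ are joined by an orbit of $L^u$ of each energy
$k\ge k_0$. In particular $c_{\rm con}(L^u)\le k_0$.
\end{MainThm}

The numbers $e_0(L^u)$ and $c_u(L^u)$ are $C^0$-continuous in $u$. Choosing
$k_0$ between them, we see that on every closed manifold the equality
in (3) fails on a $C^0$-open and dense subset of
$\{u\mid e_0(L^u)<c_u(L^u)\}$. For magnetic flows the ratio
$c_{\rm con}/c_u$ can be arbitrarily small. It can even be zero.

\begin{MainThm}\label{D}
On the simply connected manifold $S^3\times(S^2)^4$ there is a real
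analytic exact magnetic flow with $c_u=\frac12$ such that, for every
$k>0$, any two points are joined by orbits of energy $k$ and arbitrarily
long duration.
\end{MainThm}

The proof of Theorem~\ref{A} goes as follows. Along a closed pseudo-orbit
we dig a thin channel with a V-shaped cross section, whose slope is a
fixed multiple of the error of the pseudo-orbit. The channel traps a local
minimizer of the action for all energies in an interval. The size of this
interval depends on the slope, and not on the length or the width of the
channel, so finitely many channels cover $[k_0,k_1]$. To connect points we
add many wider entrances to each channel. Every point sees some entrance
almost head on. Because of the V-shape, a minimizer reaches the bottom of
an entrance in finite time, and then the thin channel holds it. All these
minimizers have bounded length, so the Palais--Smale condition is not
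needed.

In Section~\ref{sLoc} we collect properties of short minimizers. In
Section~\ref{sCh} we estimate the action near a pseudo-orbit. In
Section~\ref{sPer} we construct the perturbation, and in Section~\ref{sA}
we prove Theorem~\ref{A} and Corollary~\ref{B}. Theorems~\ref{C}
and~\ref{D} are proved in Sections~\ref{sC} and~\ref{sD}.

\section{The local action potential.}\label{sLoc}

Since $(L^u)^{u'}=L^{u+u'}$, to prove Theorems~\ref{A} and~\ref{C} it is
enough to find $C^0$-open sets of good functions arbitrarily near $u=0$.
So we assume that $e_0(L)<k_0$ and $k\in[k_0,k_1]$. Fix a Riemannian
metric on $M$, with distance $d$, and lift all objects to the covers.
Write $\|u\|=\max|u|$ and $\hat v=v/|v|$. The letters $c,C$ denote positive
constants independent of $k$.

Let $F_k(x,v)=\max\{p(v)\mid H(x,p)\le k\}$. For $|s|$ small define
$$
\Phi_k(s,x,v)=F_{k+s}(x,v)\ \text{ in case (P)},\qquad
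\Phi_k(s,x,v)=e^s\sqrt{2k}\,|v|+\theta_x(v)\ \text{ in case (C)}.
$$
This function is positively homogeneous in $v$ and smooth for $v\ne0$.
For unit vectors $e$ it satisfies
\begin{gather}
c\,|v|\le\partial_s\Phi_k\le C\,|v|,\label{mono}\\
c\,|v|\,|\hat v-e|^2\le\Phi_k(s,x,v)-\partial_v\Phi_k(s,x,e)\,v
\le C\,|v|\,|\hat v-e|^2.\label{conv}
\end{gather}
For a small continuous function $u$ and a Lipschitz curve $\ga$ let
$$
F^u_k(x,v)=\Phi_k(u(x),x,v),\qquad A^u_k(\ga)=\int F_k^u(\ga,\dot\ga).
$$
By Maupertuis' principle, if $u$ is smooth then a curve which locally
minimizes $A_k^u$ is a reparametrized orbit of $L^u$ of energy $k$.

The 1-form $\theta=L_v(\cdot,0)$ satisfies $H(x,\theta_x)=E(x,0)<k_0$, so
$\Phi_k-\theta\ge c|v|$. Hence there are $\rho_0>0$ and $\la\ge1$ such that
on each ball $B(z,\rho_0)$ there is a function $f_z$ with
\begin{equation}\label{gauge}
\la^{-1}|v|\le\Phi_k(s,x,v)-df_z(v)\le\la\,|v|.
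\end{equation}
For $d(x,y)\le\rho_0/8\la^2$ let $h^u(x,y)$ be the minimum of $A^u_k$ among
the curves from $x$ to $y$ of length at most $\rho_0/2$. We omit $k$ from
this notation and write $h=h^0$. By \eqref{gauge}, minimizers exist and
have length at most $\la^2d(x,y)$. Their subarcs are minimizers, and $h^u$
satisfies the triangle inequality.

If $\rho_0$ is small then $h$ is smooth off the diagonal and its minimizers
are unique. If $v_-$ and $v_+$ are the initial and final directions of the
minimizer from $x$ to $y$, then
$$
\partial_1h(x,y)=-\partial_vF_k(x,v_-),\qquad
\partial_2h(x,y)=\partial_vF_k(y,v_+).
$$
In a normal chart, $v_\pm$ differ from the direction of $y-x$ by
$O(d(x,y))$, and $h(x,y)=F_k(x,y-x)+O(d(x,y)^2)$. We fix
$\rho=\rho_0/100\la^4$.

\begin{Lemma}\label{pert}\quad
\begin{enumerate}
\item[(i)] $|h^u(x,y)-h^{u'}(x,y)|\le C\,\|u-u'\|\,d(x,y)$.
\item[(ii)] If $u$ is supported in $J$ balls of radius $r$ in $M$, then
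$|h^u-h|\le CJr\|u\|$.
\item[(iii)] Let $x,b,m$ be within $6\la^2\rho$ of each other, with
$d(x,m),\,d(b,m)\ge D/2$. Then
$$
|\partial_2h(b,m)-\partial_2h(x,m)|\le C_D\sqrt{h(x,b)+h(b,m)-h(x,m)}.
$$
The same holds with the direction of the curves reversed.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (i) follows from \eqref{mono}. For (ii), observe that the part of a
minimizer between its first and last visits to a ball of radius $r$ has
length at most $2\la^2r$. For (iii), the function
$h(x,b)+h(b,\cdot)-h(x,\cdot)$ is non-negative and has bounded second
derivatives on a ball around $m$ whose radius depends only on $D$.
\end{proof}

\begin{Lemma}\label{had}
If $u$ is smooth and the level $k$ of $L^u$ has no conjugate points, then
every orbit segment of energy $k$ and length at most $2\rho$ is a
minimizer for $h^u$.
\end{Lemma}

\begin{proof}
Let $x$ be the initial point. The map which sends $(t,v)$, with $t>0$ and
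$v\in T_xM$ of energy $k$, to the position at time $t$ of the orbit of $v$
is a local diffeomorphism \cite[Proposition 1.16, Remark 1.17]{CI}. Hence
the exponential map at $x$ of the Finsler metric $F^u_k-df_x$ is a local
diffeomorphism on the closed ball of radius $R=\rho_0/2\la$.

By the Gauss lemma, every curve starting at $x$ with Finsler length less
than $R$ has a lift, and the norm of the endpoint of the lift is at most
that length. The segment and a minimizer with the same endpoints are
homotopic through curves of Finsler length at most $4\la^3\rho<R$. So their
lifts have the same endpoint, and the segment is not longer than the
minimizer.
\end{proof}

\section{The action near a pseudo-orbit.}\label{sCh}

The orbits of $L$ of energy $k$, parametrized with unit speed, solve an
equation $\nabla_t\dot\Ga=Y_k(\dot\Ga)$, where $Y_k$ is smooth in all its
variables, including $k$. The \emph{defect} of a smooth unit speed curve
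$\Ga$ is $|\nabla_t\dot\Ga-Y_k(\dot\Ga)|$. We call $\Ga$ an
\emph{$\e$-orbit of energy $k$} if its defect is everywhere less than $\e$.

The next lemma is the classical principle that recurrence gives
controllability \cite{Lo}.

\begin{Lemma}\label{close}
Any finite collection of compact arcs in $N$ which are $\e$-orbits of
energy $k$ is contained in a closed $\e$-orbit of energy $k$.
\end{Lemma}

\begin{proof}
Let $\phi_t$ be the unit speed flow on the unit tangent bundle $SN$. It is a
time change of a Hamiltonian flow on a compact regular level, so its
recurrent points are dense. Write $v\to v'$ if there is an $\e$-orbit from
$v$ to $v'$ which is a true orbit near its ends. This relation is
transitive.

Interpolating between nearby orbits, we find $r_0>0$ such that $v\to v'$
whenever $d(\phi_1v,v')<r_0$. Given $v$, choose a recurrent $v'$ so near
$v$ that $v\to\phi_1v'$, and $T>2$ with $d(\phi_Tv',v)<r_0/2$. Then
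$v\to\phi_{T-1}v'\to v''$ for all $v''$ within $r_0/2$ of $v$. Since $SN$
is connected, $v\to v'$ for all $v,v'$. Now extend the given arcs so that
they end as true orbits, and join them cyclically.
\end{proof}

Let $\Ga$ be a $2\e$-orbit of energy $k$, with $\e\le1$. Take Fermi
coordinates $(t,\xi)\in\re\times\re^{n-1}$ along $\Ga$, using a parallel
frame of its normal bundle. They define an immersion for $|\xi|$ below a
uniform constant, since the curvature of $\Ga$ is bounded. In these
coordinates we write $v=(\dot t,\dot\xi)$ and $e=(1,0)$, and we use the
Euclidean norm.

Let $u$ be small and 1-Lipschitz. Define
\begin{gather*}
s(t)=u(t,0),\qquad \Delta(t,\xi)=u(t,\xi)-s(t),\qquad
P(t)=\partial_{\dot\xi}\Phi_k\big(s(t),(t,0),e\big),\\
S(t,\xi)=\int_0^t\Phi_k\big(s(\tau),(\tau,0),e\big)\,d\tau+P(t)\cdot\xi.
\end{gather*}
The function $S$ is Lipschitz. Along a Lipschitz curve, $\dot t=0$ at almost
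every parameter for which $t$ lies in a given null set. So we can
integrate the inequalities below along such curves.

\begin{Lemma}\label{tube}
There are $c_0\le1\le C_0$, depending only on $L,k_0,k_1$ and the metric,
such that
\begin{align*}
F^u_k-dS&\ge|v|\,\Big[c_0|\hat v-e|^2+c_0\Delta_+-C_0\Delta_-
-C_0\big(\e+|s'|+|s|+|\xi|\big)|\xi|\Big],\\
F^u_k-dS&\le C_0\,|v|\,\big[\,|\hat v-e|^2+|\xi|\,\big].
\end{align*}
\end{Lemma}

\begin{proof}
Let $G(t,\xi,v)=\Phi_k(s(t),(t,\xi),v)-dS(v)$. By \eqref{mono},
$F^u_k-dS-G$ lies between $|v|(c\Delta_+-C\Delta_-)$ and $C|v||\xi|$.
By homogeneity, $G(t,0,v)$ is the middle term of \eqref{conv}. Also
$$
G(t,\xi,v)=G(t,0,v)
+\xi\cdot\big[\partial_\xi\Phi_k(s,(t,0),v)-P'(t)\,\dot t\,\big]
+O(|\xi|^2|v|).
$$
At $v=e$ the bracket is the Euler--Lagrange expression of $\Ga$ for the
frozen value of $s$, plus a term $O(|s'|)$. So it is $O(\e+|s|+|s'|)$.
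For general $v$ the bracket is $|v|\,O(\e+|s|+|s'|+|\hat v-e|)$. The product
$|\xi|\,|\hat v-e|$ is absorbed by the terms $|\hat v-e|^2$ and $|\xi|^2$.
The $\xi$-derivatives used here involve only the first two derivatives of
$\Ga$, so the constants are uniform.
\end{proof}

For a curve $\sigma$ in these coordinates, let $[S]_\sigma$ and $[t]_\sigma$
be the increments of $S$ and $t$ along $\sigma$. Define its \emph{excess}
$$
Q(\sigma)=\int|v|\,\big(|\hat v-e|^2+|\xi|\big),\qquad v=\dot\sigma.
$$
We have $|v|=\dot t+\frac12|v||\hat v-e|^2$ and
$|\dot\xi|\le|v||\hat v-e|$. These give:
\begin{itemize}
\item[(Q1)] $\length(\sigma)\le[t]_\sigma+Q(\sigma)$.
\item[(Q2)] The oscillation of $|\xi|^{3/2}$ along $\sigma$ is at most
$Q(\sigma)$.
\item[(Q3)] If $[t]_\sigma\ge\ell>0$ then $\sigma$ has a point with
$|\xi|\le Q(\sigma)/\ell$.
\end{itemize}

\section{The perturbation.}\label{sPer}

\subsection{Channels and entrances}\quad

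Let $\Lambda=8C_0/c_0$. Fix a small $\e>0$ and put $a=\Lambda\e$ and
$a'=\Lambda^2\e$, with $a+a'\le1$. Until the end of Section~\ref{sA} the
constants $c,C$ may depend on $\e$. We make the following choices, in order.

\smallskip\noindent{\it Energies.}
Cover $[k_0,k_1]$ by finitely many compact subintervals $I_j\ni\kappa_j$
such that $|Y_k-Y_{\kappa_j}|<\e/4$ for $k\in I_j$. For each $j$ choose an
$\e$-orbit $\alpha_j$ in $N$, of energy $\kappa_j$ and length less than
$\rho$, whose defect is $\e/2$ at some point. We take their projections to
$M$ embedded and disjoint. The arc $\alpha_j$ is not an orbit of any energy
$k\in I_j$. So there is $\beta>0$ such that
\begin{equation}\label{bent}
A^0_k(\alpha_j)\ge h(\text{endpoints of }\alpha_j)+\beta
\qquad\text{for all $j$ and }k\in I_j.
\end{equation}

\smallskip\noindent{\it Hubs.}
For each $j$ choose finite sets $Z_j^-,Z_j^+\subset N$ such that every
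point of $N$ is at a distance in $[\rho,2\rho]$ from some point of $Z_j^-$,
and from some point of $Z_j^+$. We take the projections to $M$ of all these
points distinct and off the arcs $\alpha_i$. Choose $D<\rho/4$ such that
these projections are at least $4D$ away from each other and from the arcs.
Constants written $C_D$ depend on the choices made so far. Let $r\ll D$.
The balls $B(z,r)$, $z\in Z_j^\pm$, are the \emph{hubs}.

\smallskip\noindent{\it Entrances.}
Let $w\ll r$ and $\de=w^{1/3}$. On the boundary of each hub choose a
maximal $w^{2/3}$-separated set. Let $g$ be one of its points. If
$z\in Z_j^-$, the \emph{entry axis} at $g$ is the orbit of energy $\kappa_j$
and length $\de$ which starts at $g$ in the direction of the inward normal
$\nu(g)$. If $z\in Z_j^+$, the \emph{exit axis} at $g$ is the one which ends
at $g$ in the direction of the outward normal.

The normal is transverse to the sphere, so for small $w$ distinct axes are
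at distance at least $c\,w^{2/3}\gg w$. Let $X\subset M$ be the union of
the projections of all the axes, and let
$$
u_1=-a\,\big(w-d(\cdot,X)\big)_+.
$$

\smallskip\noindent{\it Channels.}
By Lemma~\ref{close} there is a closed $\e$-orbit $\Ga_j$ in $N$, of energy
$\kappa_j$, which contains $\alpha_j$ and all the axes with index $j$. It is
a $2\e$-orbit for every $k\in I_j$. Perturb the curves $\Ga_j$ outside these
prescribed arcs to put them in general position. Then the union
$\Ga_*\subset M$ of their projections has only finitely many multiple
points, all of them transversal double points. There are none if $n\ge3$.
Constants written $C'$ depend on all the choices made so far.

Finally let $w_1\ll w$ and define
$$
u_2=-a'\,\big(w_1-d(\cdot,\Ga_*)\big)_+,\qquad u=u_1+u_2.
$$

We shall prove that every smooth $u'$ with
\begin{equation}\label{near}
\|u'-u\|<w_1^2
\end{equation}
satisfies the conclusions of Theorem~\ref{A}. This condition is $C^0$-open.
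The function $u$ is $(a+a')$-Lipschitz and $\|u\|\le w$. So \eqref{near}
is satisfied by smooth functions of $C^1$ norm $O(\Lambda^2\e)$, and
Theorem~\ref{A} will follow. Observe that \eqref{near} implies
$\|u'-u_1\|\le w^2$ when $w_1$ is small.

\subsection{The action in a channel}\quad

Fix $j$ and $k\in I_j$. Use the coordinates $(t,\xi)$ of $\Ga_j$ and the
function $S$ associated to $u$. Let $\cT_j$ be the set where
$|\xi|\le w_1$, together with the set where $|\xi|\le w$ and $t$ is in the
parameter interval of an axis.

\begin{Proposition}\label{channel}
Let $\sigma$ be a curve in $\cT_j$ with $|[t]_\sigma|\le\length(\Ga_j)$. Then
$$
c\,Q(\sigma)-C'w_1^2\le A^{u'}_k(\sigma)-[S]_\sigma
\le C\,Q(\sigma)+C'w_1^2.
$$
The constants $c$ and $C$ do not depend on $D$, $r$, $w$ or $w_1$.
\end{Proposition}

\begin{proof}
We can assume that $|s|+|\xi|\le\e$ on $\cT_j$. The function $u_2$ attains
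its minimum at every point of $\Ga_j$.

Over an axis we have $s'=0$ and $\Delta\ge a|\xi|$. Elsewhere we have
$|s'|\le a$, and $\Delta\ge(a'-a)|\xi|$ unless $t$ is within $C'w_1$ of the
parameter of a double point. Let $\chi(t)$ be the characteristic function
of these exceptional intervals. On them, $\Delta\ge-a|\xi|$. By the choice
of $a$ and $a'$, Lemma~\ref{tube} gives
$$
F^u_k-dS\ge|v|\,\big[\,c\,(|\hat v-e|^2+|\xi|)-Cw_1\,\chi(t)\,\big].
$$
Since $|v|=\dot t+\frac12|v||\hat v-e|^2$, we have
$\int\chi\,|v|\le C'w_1+Q(\sigma)$. This gives the lower bound for $u$. The
upper bound for $u$ follows from Lemma~\ref{tube}. By (Q1), replacing $u$
with $u'$ changes the action by at most $w_1^2\,(C'+CQ(\sigma))$.
\end{proof}

\subsection{Reaching an entrance}\quad

\begin{Lemma}\label{entr}
Let $\mu>0$. If $r$ is small, and then $w$ is small, the following holds
for all $j$, $k\in I_j$ and $x\in N$. There is an entry axis of $\Ga_j$,
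say $0\le t\le\de$, with initial point $g=(0,0)$, such that for all $u'$
with $\|u'-u_1\|\le w^2$:
\begin{enumerate}
\item[(i)] If $m=(0,\xi)$ and $|\xi|\le w$, then
$$
h^{u'}(x,m)-h^{u'}(x,g)\ge S(m)-S(g)-\mu\,w^{3/2}.
$$
\item[(ii)] If $m=(w,\xi)$ and $|\xi|\le w/2$, then every
$h^{u'}$-minimizer from $x$ to $m$ has a final arc which starts on
$\{t=0\}$ and lies in $\{0\le t<\de,\ |\xi|<w\}$.
\end{enumerate}
The analogous statement holds for the exit axes.
\end{Lemma}

\begin{proof}
Take $z\in Z_j^-$ with $\rho\le d(x,z)\le2\rho$ and use normal coordinates
centered at $z$. Let $V(q)$ be the final direction of the $h$-minimizer
from $x$ to $q$, normalized in the Euclidean norm. By Brouwer's theorem the
map $q\mapsto-rV(q)$ has a fixed point in the closed hub. This point $q$ is
on the boundary and satisfies $V(q)=\nu(q)$. Choose an entry axis whose
initial point $g$ is within $w^{2/3}$ of $q$. Write $\nu=\nu(g)$ and
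$p=\partial_vF_k(g,\nu)$. Then, with a constant $C_r$ depending also on $r$,
\begin{equation}\label{e1}
|\partial_2h(x,\cdot)-p|\le C_r\,w^{2/3}\qquad\text{on }B(g,3w).
\end{equation}

Let $m$ be a point with $d(m,g)\le2w$, and let $\ga$ be an
$h^{u'}$-minimizer from $x$ to $m$. Let $b$ be the last point of $\ga$ at
distance $D$ from $z$. By Lemma~\ref{pert}(i) and (ii),
$|h^{u'}-h|\le C_D\,rw$. Hence $h(x,b)+h(b,m)-h(x,m)\le C_D\,rw$.
Lemma~\ref{pert}(iii) and \eqref{e1} give
\begin{equation}\label{e2}
|\partial_2h(b,\cdot)-p|\le\omega:=C_D\sqrt{rw}+C_r\,w^{2/3}
\qquad\text{on }B(g,w^{2/3}).
\end{equation}
In particular $|\partial_2h(b,\cdot)-p|\le C_D\,r$ on $B(z,2r)$.

Let $b'$ be the first point of $\ga$ after $b$ in the closed ball of
center $z$ and radius $r+2w$. The function $u_1$ vanishes on $\ga$ between
$b$ and $b'$. Let $b''$ be any point of $\ga$ between $b'$ and $m$. Using
Lemma~\ref{pert}(i) and $u_1\le0$, we get
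\begin{equation}\label{e3}
h(b,b'')+h(b'',m)-Cw\,|m-b'|-Cw^2\le h^{u'}(b,m)\le h(b,m)+Cw^2.
\end{equation}

We claim that $|m-b'|\le Cw$. Put $v=m-b'$. Since $\nu=-g/r$ and
$|b'|=r+2w$, we have $\langle v,\nu\rangle\le Cw$. If $|v|\ge2Cw$, then $v$
makes an angle of at least $\pi/3$ with $\nu$. In that case \eqref{conv}
gives
$$
h(b,b')+h(b',m)-h(b,m)\ge F_k(g,v)-p(v)-C_D\,r\,|v|\ge c\,|v|.
$$
For small $w$ this contradicts \eqref{e3} with $b''=b'$. The claim follows.

By \eqref{e3} and the triangle inequality, $h^{u'}(b,m)\ge h(b,m)-Cw^2$.
Also $h^{u'}(x,g)\le h^{u'}(x,b)+h(b,g)+Cw^2$. Therefore
$$
h^{u'}(x,m)-h^{u'}(x,g)\ge h(b,m)-h(b,g)-Cw^2
\ge p(m-g)-C\omega w-Cw^2.
$$
If $m=(0,\xi)$ then $p(m-g)=S(m)-S(g)+O(w^2)$. Moreover
$\omega w=(C_D\sqrt r+C_r\,w^{1/6})\,w^{3/2}$. This proves (i).

For (ii), put $v=m-b''$. Then $|v|\le Cw$. By \eqref{e3}, \eqref{e2}
and \eqref{conv},
$$
|v|\,|\hat v-\nu|^2\le C\omega w+Cw^2\le C_D\,w^{3/2}.
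$$
So the arc of $\ga$ from $b'$ to $m$ has length $O(w)$ and stays within
$C_D\,w^{5/4}$ of the ray $m-\re^+\nu$. It starts at a point with $t<0$.
Its part after the last crossing of $\{t=0\}$ is the required arc.

The statement for the exit axes follows by reversing the curves.
\end{proof}

\section{Periodic orbits, conjugate points and connecting orbits.}\label{sA}

\noindent{\bf Proof of Theorem~\ref{A}:}
Let $u'$ be smooth and satisfy \eqref{near}. Fix $k\in[k_0,k_1]$ and $j$
with $k\in I_j$.

\smallskip
(a) Minimize $A^{u'}_k$ among the closed curves which go once around the
immersed tube $\{|\xi|\le w_1\}$ of $\Ga_j$. They all have the same
$[S]=A^u_k(\Ga_j)$. By Proposition~\ref{channel} and (Q1), a minimizing
sequence has bounded length. So there is a minimizer $\sigma$. Comparing it
with $\Ga_j$ we get $Q(\sigma)\le C'w_1^2$.

By (Q3) and (Q2), $|\xi|^{3/2}\le C'w_1^2<w_1^{3/2}$ along $\sigma$. Thus
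$\sigma$ does not touch the boundary of the tube. It is locally minimizing,
and so it is a periodic orbit of energy $k$.

\smallskip
(b) Take a subarc $\sigma_1$ of $\sigma$ along which $t$ goes from the
initial parameter of $\alpha_j$ to the final one. By (Q1) its length is at
most $2\rho$. By Proposition~\ref{channel},
$A^{u'}_k(\sigma_1)\ge A^0_k(\alpha_j)-C'w_1$. By Lemma~\ref{pert}(i),
$$
h^{u'}(\text{endpoints of }\sigma_1)\le h(\text{endpoints of }\alpha_j)+Cw.
$$
For small $w$ and $w_1$, inequality \eqref{bent} shows that $\sigma_1$ is
not a minimizer. By Lemma~\ref{had} the level has conjugate points.

\smallskip
(c) Let $x,y\in N$. Lemma~\ref{entr} gives an entry axis for $x$ and an exit
axis for $y$. Parametrize $\Ga_j$ so that they are $[0,\de]$ and
$[T-\de,T]$, with $2\de<T\le\length(\Ga_j)$. Let
$$
\cT=\{\,0\le t\le T,\ |\xi|\le w_1\,\}\cup
\{\,t\in[0,\de]\cup[T-\de,T],\ |\xi|\le w\,\}.
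$$
Among the curves $\sigma$ in $\cT$ which start at a point $\sigma_-$ of
$\{t=0\}$ and end at a point $\sigma_+$ of $\{t=T\}$, minimize
$$
\cB(\sigma)=h^{u'}(x,\sigma_-)+A^{u'}_k(\sigma)+h^{u'}(\sigma_+,y).
$$
As in (a), there is a minimizer $\sigma$. Let $\ga$ be the curve obtained by
adding to $\sigma$ minimizers from $x$ to $\sigma_-$ and from $\sigma_+$ to
$y$. We show that $\ga$ is locally minimizing.

\smallskip\noindent{\it Step 1: the walls of the entrances.}
Compare $\sigma$ with $\Ga_j|_{[0,T]}$. Lemma~\ref{entr}(i) and
Proposition~\ref{channel} give
$$
c\,Q(\sigma)\le2\mu\,w^{3/2}+C'w_1^2.
$$
The curve $\sigma$ has points with $|\xi|\le w_1$. Since $c$ does not depend
on $r$ or $w$, we can fix $\mu$ so small that (Q2) gives $|\xi|\le w/2$
along all of $\sigma$.

\smallskip\noindent{\it Step 2: the walls of the thin channel.}
Let $\sigma'$ be a subarc of $\sigma$ from $(t,\xi)$ to $(t',\xi')$, with
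$$
t\le\de/2,\qquad t'\ge T-\de/2,\qquad |\xi|,|\xi'|\le\eta,\qquad
w_1^{5/4}\le\eta\le w.
$$
Compare it with the curve which goes straight from $(t,\xi)$ to
$(t+\sqrt\eta,0)$, follows $\Ga_j$ up to $(t'-\sqrt\eta,0)$, and goes
straight to $(t',\xi')$. This curve lies in $\cT$ and has excess at most
$C\eta^{3/2}$. Since $C'w_1^2\le w_1^{15/8}\le\eta^{3/2}$ for small $w_1$,
Proposition~\ref{channel} gives
\begin{equation}\label{iter}
Q(\sigma')\le C_1\,\eta^{3/2},
\end{equation}
with $C_1$ independent of $w$ and $w_1$.

By (Q3), $\sigma'$ has a point with $|\xi|\le\eta/4$ before its first
coordinate exceeds $t+4C_1\sqrt\eta$. The same holds at the other end.
So we can pass to a subarc with $\eta$ replaced by
$\max\{\eta/4,w_1^{5/4}\}$.

Start with $\sigma'=\sigma$ and $\eta=w$, and repeat until $\eta=w_1^{5/4}$.
The total advance at each end is at most $8C_1\sqrt w$, which is less than
$\de/2=\frac12w^{1/3}$. So the procedure can be carried out, and the
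discarded parts of $\sigma$ lie in $\{t\le\de/2\}\cup\{t\ge T-\de/2\}$. On
the remaining subarc, \eqref{iter} and (Q2) give
$|\xi|\le Cw_1^{5/4}<w_1$. Together with Step~1, this shows that $\sigma$
meets $\partial\cT$ only on the faces $t=0$ and $t=T$.

\smallskip\noindent{\it Step 3: the faces.}
Let $m$ be the last point of $\sigma$ with $t=w$, and $m'$ the first one
with $t=T-w$. By (Q1) applied to subarcs, $m$ precedes $m'$ and the part of
$\sigma$ before $m$ has length $O(w)$. So the part of $\ga$ from $x$ to $m$
has length less than $\rho_0/2$, and its action is at least $h^{u'}(x,m)$.

By Lemma~\ref{entr}(ii), if we replace this part with an
$h^{u'}$-minimizer from $x$ to $m$, we get an admissible competitor for
$\cB$. Hence this part of $\ga$ is itself an $h^{u'}$-minimizer. The same
holds for the part from $m'$ to $y$. The arc from $m$ to $m'$, endpoints
included, is in the interior of $\cT$, where $\sigma$ is locally minimizing.

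Therefore $\ga$ is locally minimizing at every point. It is an orbit of
energy $k$ from $x$ to $y$. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{B}:}
Given $u_0\in\cU(k_0)$, by \eqref{cu} there is $k_1>k_0$ with
$c_u(L^u)<k_1$ for all $u$ in a $C^0$ neighbourhood of $u_0$. Apply
Theorem~\ref{A} in this neighbourhood for $k\le k_1$. For $k>k_1$ use the
results recalled after \eqref{cu}. \qed

\section{Proof of Theorem~\ref{C}.}\label{sC}

As in Corollary~\ref{B}, it is enough to treat $k\in[k_0,k_1]$. Fix a small
$\e>0$. Let $\tau\le\rho$ be small, depending on $\e$, and let $Z\subset M$
be a finite $\tau^2$-dense set. Choose $D<\tau/8$ such that $Z$ is
$4D$-separated, and let $\de\ll D$.

Let $u:M\to[-\e,0]$ be smooth, with $u=-\e$ on the balls $B(z,\de/2)$,
$z\in Z$, and $u=0$ outside the open balls $B(z,\de)$. We show that every
smooth $u'$ with $\|u'-u\|<\de^2$ has the required property. In this section
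$c$ and $C$ do not depend on $\e$, $\tau$ or $Z$.

Let $x\ne y$ in $\tM$. If $d(x,y)\le3\tau$, take an $h^{u'}$-minimizer.
Otherwise divide a Riemannian geodesic from $x$ to $y$ into equal steps of
length in $[\tau,2\tau]$. Move each interior vertex by at most $\tau^2$ to a
lift of a point of $Z$. We get points $x=z_0,z_1,\dots,z_l=y$. At each
interior vertex, the directions of the two adjacent $h$-minimizers differ
by $O(\tau)$. So
\begin{equation}\label{kink}
|\partial_2h(z_{i-1},z_i)+\partial_1h(z_i,z_{i+1})|\le C\tau,
\qquad 0<i<l.
\end{equation}

Minimize $\sum h^{u'}(q_{i-1},q_i)$ with $q_0=x$, $q_l=y$ and
$d(q_i,z_i)\le\de$. Let $\ga$ be a concatenation of minimizers between the
optimal points. Fix $0<i<l$. Let $b$ be the last point of $\ga$ before
$q_i$, and $b'$ the first one after $q_i$, at distance $D$ from $z_i$.

We claim that the arc of $\ga$ from $b$ to $b'$ enters the open ball
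$B(z_i,\de)$. Put $\psi=h(b,\cdot)+h(\cdot,b')$. By Lemma~\ref{pert}(i) and
(ii), $|h^{u'}-h|\le C_D\,\de$. Hence Lemma~\ref{pert}(iii) and \eqref{kink}
give
$$
|d\psi|\le C\tau+C_D\sqrt\de\qquad\text{on }B(z_i,\de).
$$
If the claim fails then $u=0$ along the arc, and its action is at least
$\psi(q_i)-C\de^2$. On the other hand, the $h$-minimizers from $b$ to $z_i$
and from $z_i$ to $b'$ each have length at least $\de/2$ in the set
$\{u=-\e\}$. By \eqref{mono},
\begin{align*}
h^{u'}(b,z_i)+h^{u'}(z_i,b')&\le\psi(z_i)-c\,\e\de+C\de^2\\
&\le\psi(q_i)-\big(c\,\e-C\tau-C_D\sqrt\de\,\big)\,\de.
\end{align*}
Choose $\tau$ with $C\tau<c\,\e/2$, and then $\de$ small. Then moving $q_i$
to $z_i$ lowers the sum. This contradiction proves the claim.

Thus we can move each $q_i$ along $\ga$ into the open ball $B(z_i,\de)$,
without changing $\ga$ and without increasing the sum. The constraints are
then inactive, and $\ga$ is locally minimizing at every point. It is an
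orbit of energy $k$ from $x$ to $y$. \qed

\section{A magnetic flow which connects all points at all energies.}\label{sD}

\begin{Lemma}\label{twist}
Let $\mathbf T\subset T^*N$ be an invariant torus of energy $k$, with
action-angle coordinates $(\mathbf J,\varphi)$ in which the Hamiltonian is
$\cH(\mathbf J)$. Suppose that on $\mathbf T$ we have $d\cH\ne0$ and
$d^2\cH$ is non-degenerate on $\ker d\cH$. If each of the fibers $T_x^*N$
and $T_y^*N$ meets $\mathbf T$ transversally at some point, then $x$ and
$y$ are joined by orbits of energy $k$ and arbitrarily long duration.
\end{Lemma}

\begin{proof}
Near those points the fibers are graphs $\varphi=\varphi_x(\mathbf J)$ and
$\varphi=\varphi_y(\mathbf J)$. We look for a time $R\tau$, with $R$ large
and $\tau$ near $1$, and for $\mathbf J\in\cH^{-1}\{k\}$ such that
$$
\tau\,d\cH(\mathbf J)+\tfrac1R\big(\varphi_x(\mathbf J)-\varphi_y(\mathbf J)\big)
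\in\tfrac{2\pi}R\,\Z^{\dim N}.
$$
By hypothesis, $(\tau,\mathbf J)\mapsto\tau\,d\cH(\mathbf J)$ is a local
diffeomorphism on $\re^+\times\cH^{-1}\{k\}$. So for large $R$ the image of
the left hand side contains a fixed ball. That ball contains a point of the
lattice.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{D}:}
Let $S^3\subset{\mathbb C}^2$ be the unit sphere. Let $\theta$ be its
standard contact form, with $|\theta|=1$, and let $b:S^3\to S^2\subset\re^3$
be the Hopf map. Let $e_1,\dots,e_4\in\re^3$ be the vertices of a regular
tetrahedron centered at $0$, with $|e_i|=\frac12$. Then $\sum e_i=0$ and
$\sum\langle e_i,\cdot\rangle e_i=\frac13{\rm Id}$. On $S^3\times(S^2)^4$
take
$$
L=\tfrac12|\dot z|^2+\theta(\dot z)
+\frac12\sum_{i=1}^4\frac{|\dot x_i|^2}{1+\langle e_i,b(z)\rangle}.
$$
We have $L+\frac12\ge0$. If $0<k<\frac12$, a Hopf circle run backwards with
speed $\sqrt{2k}$ has $L+k=2k-\sqrt{2k}<0$. Hence $c_u=\frac12$.

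Fix $k>0$ and two points $x,y$. In each factor $S^2$ choose a great circle
through the corresponding components of $x$ and $y$. The submanifold
$N=S^3\times\T^4$ so obtained is the fixed set of a group of symmetries of
$L$. So it is enough to join $x$ to $y$ for the restricted Lagrangian. Let
$\psi\in\T^4$ be the angles and $\ell\in\re^4$ their momenta. The
Hamiltonian on $T^*N$ is
$$
H=\tfrac12|p-\theta|^2+\tfrac12|\ell|^2+\langle\mathbf E(\ell),b(z)\rangle,
\qquad \mathbf E(\ell)=\tfrac12\sum\ell_i^2e_i.
$$

Choose a unit vector $\mathbf n$ orthogonal to $b(x)$ and $b(y)$. For
$0<\e\ll\mu\ll1$ define $\ell^*\in(\re^+)^4$ by
$(\ell_i^*)^2=\mu^2+6\e\langle e_i,\mathbf n\rangle$. Then
$\mathbf E(\ell^*)=\e\,\mathbf n$. Put $\epsilon(\ell)=|\mathbf E(\ell)|$.

For $\ell$ near $\ell^*$ choose $R(\ell)\in SU(2)$, smooth in $\ell$, which
rotates $\mathbf n$ to the direction of $\mathbf E(\ell)$ and has
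$R(\ell^*)=1$. Regarding $\ell$ as a position and $-\psi$ as its momentum,
lift the map $(z,\ell)\mapsto(R(\ell)z,\ell)$ to a symplectomorphism. It
replaces the last term of $H$ by
$\epsilon(\ell)\langle\mathbf n,b(z)\rangle$. On $\{\ell=\ell^*\}$ it only
shifts $\psi$.

Take unitary coordinates
$z=(e^{i\phi_1}\cos\vartheta,\,e^{i\phi_2}\sin\vartheta)$ in which
$\langle\mathbf n,b\rangle=\cos2\vartheta$. Let $I_1,I_2$ be the momenta of
$\phi_1,\phi_2$, and put $I=I_1+I_2$ and $J=I_1-I_2$. The Hamiltonian
becomes
$$
K-I+\tfrac12+\tfrac12|\ell|^2,\qquad
K=\tfrac12p_\vartheta^2+\frac{I_1^2}{2\cos^2\vartheta}
+\frac{I_2^2}{2\sin^2\vartheta}+\epsilon(\ell)\cos2\vartheta.
$$
For $I_1,I_2>0$ and small $\epsilon$, the variable $\vartheta$ oscillates in
a potential well. Let $A=\frac1{2\pi}\oint p_\vartheta\,d\vartheta$ and
$G=2A+I$. Where $A>0$, the functions $(A,I_1,I_2,\ell)$ are action
variables, and $K$ is a smooth function of $(G,I,J,\epsilon)$.

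At $\epsilon=0$, $K$ is the geodesic Hamiltonian of $S^3$ and equals
$\frac12G^2$. Its derivative in $\epsilon$ there is the average of
$|z_1|^2-|z_2|^2$ over a great circle. Suppose that the plane of the circle
makes principal angles $\vartheta_1,\vartheta_2$ with ${\mathbb C}\times0$.
Then $I_1=G\cos\vartheta_1\cos\vartheta_2$ and
$I_2=G\sin\vartheta_1\sin\vartheta_2$, and the average is
$\cos^2\vartheta_1+\cos^2\vartheta_2-1=IJ/G^2$. Therefore
\begin{equation}\label{normal}
\cH=\tfrac12G^2-I+\tfrac12+\tfrac12|\ell|^2
+\epsilon(\ell)\,\frac{IJ}{G^2}
+\epsilon(\ell)^2\,{\mathcal R}\big(G,I,J,\epsilon(\ell)\big),
\end{equation}
with $\mathcal R$ smooth.

Fix $G_0$ slightly smaller than $1+\sqrt{2k}$. Then
$I_0=\frac12G_0^2+\frac12-k$ satisfies $0<I_0<G_0$. Let $\mathbf T$ be the
torus with $G=G_0$, $J=0$ and $\ell=\ell^*$, where $I$ is chosen near $I_0$
so that $\cH=k$.

On $\mathbf T$ we have $\partial_I\cH=-1+O(\e)$, so $(dG,dJ,d\ell)$ are
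coordinates on $\ker d\cH$. At $\ell^*$ we have
$\partial_i\epsilon=\ell_i^*\langle e_i,\mathbf n\rangle$, whence
$c\mu\le|d\epsilon|\le C\mu$. Also $d^2\epsilon=O(1+\mu^2/\e)$.
Differentiating \eqref{normal} at $J=0$ gives
$$
d^2\cH=dG^2+{\mathcal Q}(d\ell)+\frac{2I}{G^2}\,dJ\,d\epsilon+O(\e),
\qquad{\mathcal Q}={\rm Id}+O(\mu^2).
$$
Fix $\mu$ so small that ${\mathcal Q}\ge\frac12{\rm Id}$. In the coordinates
$(dG,dJ,d\ell)$ the determinant of this form is
$$
-\frac{I^2}{G^4}\,\det{\mathcal Q}\cdot
\langle{\mathcal Q}^{-1}d\epsilon,d\epsilon\rangle+O(\e).
$$
It is non-zero for small $\e$.

Since $J=0$ and $A$ is bounded away from zero, for small $\e$ the value
$\pi/4$ is interior to the range of $\vartheta$ on $\mathbf T$. All the other
angles are free on $\mathbf T$, and $p_\vartheta\ne0$ when $\vartheta=\pi/4$.
So $\mathbf T$ meets transversally every fiber over $\{\vartheta=\pi/4\}$.
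This is also true in the original coordinates, because $\mathbf T$ is
invariant under shifts of $\psi$. By the choice of $\mathbf n$, both $x$ and
$y$ have $\vartheta=\pi/4$. Lemma~\ref{twist} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ab} A. Abbondandolo, \emph{Lectures on the free period Lagrangian
action functional}, J. Fixed Point Theory Appl. \textbf{13} (2013),
397--430.

\bibitem{ABM} P. Albers, G. Benedetti and L. Maier, \emph{The Hopf--Rinow
theorem and the Ma\~n\'e critical value for magnetic geodesics on
odd-dimensional spheres}, arXiv:2503.02406.

\bibitem{AM} L. Asselle and M. Mazzucchelli, \emph{On Tonelli periodic
orbits with low energy on surfaces}, Trans. Amer. Math. Soc. \textbf{371}
(2019).

\bibitem{As} V. Assenza, \emph{Magnetic curvature and existence of a closed
magnetic geodesic on low energy levels}, arXiv:2309.03159.

\bibitem{ABMa} V. Assenza, G. Benedetti and L. Macarini, \emph{Periodic
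magnetic geodesics with every low energy: existence and localization},
arXiv:2609.21931.

\bibitem{Ca} C. Castilho, \emph{The motion of a charged particle on a
Riemannian surface under a non-zero magnetic field}, J. Differential
Equations \textbf{171} (2001).

\bibitem{Co} G. Contreras, \emph{The Palais--Smale condition on contact type
energy levels for convex Lagrangian systems}, Calc. Var. Partial
Differential Equations \textbf{27} (2006), 321--395.

\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Convex Hamiltonians
without conjugate points}, Ergodic Theory Dynam. Systems \textbf{19}
(1999), 901--952.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and
M. Paternain, \emph{The Palais--Smale condition and Ma\~n\'e's critical
values}, Ann. Henri Poincar\'e \textbf{1} (2000), 655--684.

\bibitem{CMP} G. Contreras, L. Macarini and G. P. Paternain, \emph{Periodic
orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. (2004),
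361--387.

\bibitem{FR} A. Figalli and L. Rifford, \emph{Closing Aubry sets I}, Comm.
Pure Appl. Math. \textbf{68} (2015).

\bibitem{Gi} V. L. Ginzburg, \emph{A smooth counterexample to the
Hamiltonian Seifert conjecture in $\re^6$}, Int. Math. Res. Not. (1997),
641--650.

\bibitem{Lo} C. Lobry, \emph{Controllability of nonlinear systems on compact
manifolds}, SIAM J. Control \textbf{12} (1974), 1--4.

\bibitem{Ri} L. Rifford, \emph{Closing geodesics in $C^1$ topology},
J. Differential Geom. \textbf{91} (2012).

\end{thebibliography}

\end{document}
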